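\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\def\Y{\overline{Y}}

\begin{document}

\title{A Short Proof of Bubbling for the Conformally Invariant\\ Non-Local Dirac Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small We give a short proof of the bubbling and energy quantization theorem of Maalaoui, Martino and Mbarki for a Dirac equation with a critical convolution term. One positive interaction integral controls every non-linear error, and Hedberg's inequality locates the bubbles. Neither $\eps$-regularity nor a profile decomposition theorem is needed. We then recover their results on ground states, obtaining the Brezis--Nirenberg type theorem by maximizing a single quotient.}

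\section{Introduction and motivation}

Let $(M,g)$ be a closed Riemannian spin manifold of dimension $n\geq3$, with Dirac operator $D$. When $n=4$, the conformal Einstein--Dirac system can be normalized to $L_gu=|\psi|^2$, $D\psi=u\psi$, where $L_g$ is the conformal Laplacian. Eliminating $u$ leaves a non-local equation for $\psi$. Maalaoui, Martino and Mbarki \cite{MMM} extended it to all dimensions by using the conformal fractional Laplacian $P=P_g^s$ of order $2s=n-2$. If $G$ is the Green's function of $P$ and $\lambda\in\R$, the equation and its energy are
\begin{equation}\label{eq}
D\psi=\lambda\psi+V_\psi\psi,\qquad V_\psi=G*|\psi|^2:=\int_MG(\cdot,y)|\psi(y)|^2\,dv(y),
\end{equation}
$$J_\lambda(\psi)=\frac12\int_M\langle(D-\lambda)\psi,\psi\rangle\,dv-\frac14\int_MV_\psi|\psi|^2\,dv .$$
The functional $J_0$ is conformally invariant, and Palais--Smale (PS) sequences can concentrate. The limiting problem, with energy $J_e$, is
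\begin{equation}\label{eqe}
D_e\Psi=\big(c_n|x|^{-2}*|\Psi|^2\big)\Psi\quad\text{on }\R^n,
\end{equation}
where $c_n|x|^{-2}$ is the fundamental solution of $(-\Delta)^s$. The subscript $e$ always denotes Euclidean objects. We consider (\ref{eqe}) in the space
$$\D=\big\{\Psi\in L^{\frac{2n}{n-1}}(\R^n):\ \partial\Psi\in L^{\frac{2n}{n+1}}(\R^n)\big\}\subset \dot H^{\frac12}(\R^n).$$
Throughout, the $s$-Yamabe constant $Y_s=Y_s(M,[g])$ is assumed positive. Our purpose is to give a simpler proof of the main theorem of \cite{MMM}.

\begin{theorem}\label{bubble}
Let $\lambda\in\R$ and let $(\psi_k)\subset H^{\frac12}$ be a (PS) sequence for $J_\lambda$ at level $c$. Along a subsequence, there are a smooth solution $\psi_\infty$ of (\ref{eq}), an integer $m\geq0$ and, for $1\leq j\leq m$, points $x_k^j\to x^j$, radii $R_k^j\to0$ and non-zero solutions $\Psi^j\in\D$ of (\ref{eqe}), such that
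\begin{itemize}
\item[i)] $\psi_k=\psi_\infty+\sum_{j=1}^m\phi_k^j+o(1)$ in $H^{\frac12}$,
\item[ii)] $J_\lambda(\psi_k)=J_\lambda(\psi_\infty)+\sum_{j=1}^mJ_e(\Psi^j)+o(1)$.
\end{itemize}
In normal coordinates at $x_k^j$, the bubbles are $\phi_k^j(x)=\beta_j(x)(R_k^j)^{-\frac{n-1}2}\Psi^j(x/R_k^j)$. Here $\beta_j$ is any smooth function equal to $1$ near $x^j$ and supported in the open ball about $x^j$ whose radius is the injectivity radius.
\end{theorem}

\noindent
The exponent $-\frac{n-1}2$ is the one used in the proof in \cite{MMM}; the statement there displays its value for $n=3$. We need neither the invertibility of $D$ nor the positivity of $G$ for this theorem.

For completeness we also prove the other results of \cite{MMM}. Let $\lambda^+(M,[g])$ be the infimum of $\lambda_1(D_h)\mathrm{Vol}(h)^{1/n}$ over $h\in[g]$, where $\lambda_1$ is the first positive eigenvalue. For the round sphere put $\Y=\frac14\lambda^+(S^n,[g_0])^2\,Y_s(S^n,[g_0])$.

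\begin{theorem}\label{sphere}
On $(S^n,g_0)$, every non-zero solution of (\ref{eq}) with $\lambda=0$ satisfies $J_0(\psi)\geq\Y$. If equality holds, then $\psi=(\det df)^{\frac{n-1}{2n}}f^*\Psi$ for a conformal diffeomorphism $f$ and a $-\frac12$-Killing spinor $\Psi$.
\end{theorem}

\noindent
In the next two statements we keep the standing assumption $G>0$ of \cite{MMM}. A ground state is a solution of least energy among the non-zero ones.

\begin{theorem}\label{BN}
If $G>0$, $\lambda>0$ and $\lambda\notin\mathrm{Spec}(D)$, then (\ref{eq}) has a ground state $\psi_\lambda$. Moreover, $\psi_\lambda\to0$ in $H^{\frac12}$ as $\lambda$ increases to an eigenvalue of $D$.
\end{theorem}

\begin{corollary}\label{aubin}
Let $G>0$ and let $D$ be invertible, as in the proof in \cite{MMM}. There is a conformal invariant $\Y(M,[g])\in(0,\Y]$ such that, if $\Y(M,[g])<\Y$, then (\ref{eq}) with $\lambda=0$ has a ground state of energy $\Y(M,[g])$.
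\end{corollary}

\noindent
Decompositions as in Theorem \ref{bubble} go back to Struwe \cite{St}. Versions for Dirac equations are due to Isobe \cite{I} and to Maalaoui and Martino \cite{MM1}. The proof in \cite{MMM} follows these two papers. It introduces three concentration sets, proves $\eps$-regularity for each, selects a scale by a concentration function, and proves strong local convergence of the blow-up. It refers to \cite{I,MM1} for the gradient and energy estimates after a bubble is removed, and it ends the iteration with Theorem \ref{sphere}. The sequel \cite{MM2} quotes the theorem from \cite{MMM}. For scalar fractional equations, Palatucci and Pisante \cite{PP2} have a short argument, which rests on the profile decomposition in $\dot H^s$.

We keep Struwe's scheme of removing one bubble at a time, and simplify its steps as follows.
\begin{itemize}
\item An $o(1)$ correction moves the sequence into $W^{1,\frac{2n}{n+1}}$, so no fractional norm is ever cut off or rescaled.
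\item The errors in splitting the equation and the energy, and in passing to weak limits, are all bounded by the square root of $\iint d(x,y)^{-2}|a(x)|^2|b(y)|^2$. This is a consequence of the Cauchy--Schwarz and H\"older inequalities.
\item Any non-compact sequence has a potential $V_\psi$ of definite size. This gives the energy gap. By Hedberg's inequality it also gives a ball carrying a definite amount of rescaled $L^2$ mass, and Rellich's theorem then produces the bubble.
\end{itemize}
Several ingredients are borrowed. Lemma \ref{hed} is the inequality of Hedberg and Adams \cite{He,Ad}. Morrey norms were used to detect concentration in \cite{PP1} and, for the Choquard equation, in \cite{GRS}. The space $W^{1,\frac{2n}{n+1}}$ is the setting of Ammann \cite{Am}. The regularity argument is the usual one of Brezis--Kato type, and Section 5 is essentially the argument of \cite{MMM}, shortened. The quotient in Section 6 is of Birman--Schwinger type, as in \cite{DGPV}, and is related to the dual methods of \cite{Am,I}. It replaces the reduction to a Nehari manifold made in \cite{MMM}.

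\section{Preliminaries}

Put $p=\frac{2n}{n-1}$ and $q=\frac{2n}{n+1}$. These are conjugate exponents, and $\frac1q=\frac1n+\frac1p=\frac1{2n}+\frac12$. We write $\|\cdot\|_t$, $\|\cdot\|_{1,q}$ and $\|\cdot\|$ for the norms of $L^t$, $W^{1,q}$ and $H^{\frac12}$. The real $L^2$ pairing is $(\cdot,\cdot)$, and the distance is $d$. We use the following standard facts.

\medskip\noindent
(A) The inclusions $W^{1,q}\subset H^{\frac12}\subset L^p$ and $L^q\subset H^{-\frac12}$ are continuous, and $W^{1,q}\subset L^2$ is compact. For real $\mu\notin\mathrm{Spec}(D)$, the resolvent $S_\mu=(D-\mu)^{-1}$ is bounded from $H^{-\frac12}$ to $H^{\frac12}$, and from $W^{l,t}$ to $W^{l+1,t}$ for $1<t<\infty$. We fix one such $\mu$.

\medskip\noindent
(B) The operator $P$ is self-adjoint and pseudo-differential, with principal symbol $|\xi|^{n-2}$ \cite{GZ}. As in \cite{MMM}, the hypothesis $Y_s>0$ is understood as the Sobolev inequality
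$$\|u\|_P^2:=\int_MuPu\,dv\geq Y_s\|u\|_n^2,\qquad u\in H^s(M).$$
Thus $P^{-1}$ is pseudo-differential with principal symbol $|\xi|^{2-n}$. It preserves each $W^{l,t}$. Its kernel $G$ is symmetric and smooth off the diagonal, and $d^2G\to c_n>0$ uniformly as $d\to0$. In particular $-C\leq G\leq Cd^{-2}$.

\medskip\noindent
Write $J=J_\lambda$ and
$$F(\psi)=V_\psi\psi,\qquad N(\psi)=(F(\psi),\psi),\qquad E(\psi)=(D-\lambda)\psi-F(\psi),$$
so that $E$ is the differential of $J$. The Euclidean versions $F_e,N_e,E_e$ are taken with $\lambda=0$. Since $PV_\psi=|\psi|^2$,
\begin{equation}\label{N}
N(\psi)=\|V_\psi\|_P^2\geq Y_s\|V_\psi\|_n^2,\qquad 4J(\psi)=N(\psi)+2(E(\psi),\psi).
\end{equation}
For spinors $a,b\in L^p$ define
$$U_a=\int_M\frac{|a(y)|^2}{d(\cdot,y)^2}\,dv(y),\qquad I(a,b)=\int_MU_a|b|^2\,dv,\qquad Q(a)=\sup_{x\in M,\,r>0}\frac1r\int_{B_r(x)}|a|^2\,dv .$$
Note that $I$ is symmetric and $|V_a|\leq CU_a$.

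\begin{lemma}\label{hed}
We have $\|U_a\|_n\leq C\,Q(a)^{\frac{n-2}{n-1}}\|a\|_p^{\frac2{n-1}}\leq C\|a\|_p^2$.
\end{lemma}

\begin{proof}
Let $\mathcal M(x)=\sup_rr^{-n}\int_{B_r(x)}|a|^2$. Summing over dyadic radii,
$$U_a(x)\leq C\sum_{r\in2^{\mathbb Z}}\min\big\{r^{n-2}\mathcal M(x),\ r^{-1}Q(a)\big\}\leq C\,Q(a)^{\frac{n-2}{n-1}}\mathcal M(x)^{\frac1{n-1}}.$$
The maximal theorem gives $\|\mathcal M\|_{\frac n{n-1}}\leq C\|a\|_p^2$, and H\"older's inequality gives $Q(a)\leq C\|a\|_p^2$.
\end{proof}

\noindent
By Cauchy--Schwarz, $|G*\langle a,b\rangle|\leq C\sqrt{U_aU_b}$. Hence $(G*\langle a,b\rangle)\psi$ is a bounded trilinear map from $(L^p)^3$ to $L^q$. It follows that $F:L^p\to L^q$ and $N:L^p\to\R$ are Lipschitz on bounded sets. The same holds on $\R^n$, with the same proof.

\begin{lemma}\label{split}
If $\|a\|_p,\|b\|_p\leq K$, then
$$\|F(a+b)-F(a)-F(b)\|_q+|(F(a),b)|+|N(a+b)-N(a)-N(b)|\leq C_K\,I(a,b)^{\frac12}.$$
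\end{lemma}

\begin{proof}
The spinor $F(a+b)-F(a)-F(b)=V_ab+V_ba+2(G*\langle a,b\rangle)(a+b)$ is bounded pointwise by
$$C\big(\sqrt{U_a}+\sqrt{U_b}\big)\big(\sqrt{U_a}\,|b|+\sqrt{U_b}\,|a|\big).$$
The first factor is bounded in $L^{2n}$ by Lemma \ref{hed}, and the second has $L^2$ norm at most $2I(a,b)^{1/2}$. This bounds the first term. For the second, $|(F(a),b)|\leq C\int U_a|a||b|\leq CI(a,a)^{1/2}I(a,b)^{1/2}$. The third is at most $2K$ times the first, plus $|(F(a),b)|+|(F(b),a)|$.
\end{proof}

\section{Regularity}

\begin{lemma}\label{reg}
Every weak solution $\psi\in L^p$ of (\ref{eq}) is smooth.
\end{lemma}

\begin{proof}
Let $p\leq t<\infty$ and $\frac1\tau=\frac1t+\frac1n$, so that $S_\mu$ maps $L^\tau$ to $L^t$. Since $V_\psi\in L^n$, we can write $V_\psi+\lambda-\mu=V_1+V_2$, with $V_2$ bounded and $\|V_1\|_n$ so small that $S_\mu V_1$ is a contraction on both $L^p$ and $L^t$. The equation then gives
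$$\psi=\sum_{j\geq0}(S_\mu V_1)^jS_\mu(V_2\psi)\quad\text{in }L^p.$$
If $\psi\in L^\tau$, this series converges in $L^t$. After finitely many such steps, $\psi\in L^t$ for every $t<\infty$. Hence $V_\psi$ is bounded and $\psi\in W^{1,t}$. For $t>n$ and $l\geq1$, the space $W^{l,t}$ is an algebra preserved by $P^{-1}$. So $\psi\in W^{l,t}$ implies $\psi\in W^{l+1,t}$.
\end{proof}

\section{Bubbling and energy quantization}

Call a sequence $(\psi_k)$ \emph{regular} if it is bounded in $W^{1,q}$ and $E(\psi_k)\to0$ in $L^q$.

\begin{lemma}\label{bdd}
Every (PS) sequence differs from a regular sequence by $o(1)$ in $H^{\frac12}$.
\end{lemma}

\begin{proof}
Let $\psi\in H^{\frac12}$ and $N=N(\psi)$. By (\ref{N}), $\|\psi\|_2^2=\int V_\psi\,P1\leq CN^{1/2}$. Since $G\geq-C$, we have $|V_\psi|\leq V_\psi+C\|\psi\|_2^2$. Therefore
$$\|F(\psi)\|_q^2\leq\|V_\psi\|_n\int_M|V_\psi||\psi|^2\,dv\leq CN^{\frac32}.$$
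Applying $S_\mu$ to $(D-\mu)\psi=F(\psi)+(\lambda-\mu)\psi+E(\psi)$ gives
\begin{equation}\label{apriori}
\|\psi\|\leq C\big(N^{\frac34}+N^{\frac14}+\|E(\psi)\|_{H^{-1/2}}\big),
\end{equation}
with $C$ uniform for bounded $\lambda$. Along a (PS) sequence, (\ref{N}) gives $N(\psi_k)\leq C(1+\|\psi_k\|)$. So $(\psi_k)$ is bounded in $H^{\frac12}$. Now put
$$\tilde\psi_k=\psi_k-S_\mu E(\psi_k)=S_\mu\big(F(\psi_k)+(\lambda-\mu)\psi_k\big).$$
The first expression shows that $\tilde\psi_k-\psi_k\to0$ in $H^{\frac12}$, and the second that $(\tilde\psi_k)$ is bounded in $W^{1,q}$. Finally, $E(\tilde\psi_k)=F(\psi_k)-F(\tilde\psi_k)+(\lambda-\mu)(\psi_k-\tilde\psi_k)\to0$ in $L^q$.
\end{proof}

\begin{lemma}\label{gap}
There is $\gamma>0$ with the following property. If $(r_k)$ is regular, $r_k\to0$ in $L^2$ and $\liminf\|r_k\|_{1,q}>0$, then
$$\liminf N(r_k)\geq\gamma\qquad\text{and}\qquad\liminf Q(r_k)>0 .$$
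\end{lemma}

\begin{proof}
By (A), $\|r_k\|_{1,q}\leq C\|(D-\mu)r_k\|_q\leq C_0\|V_{r_k}\|_n\|r_k\|_{1,q}+o(1)$, with $C_0$ independent of the sequence. Hence $\liminf\|V_{r_k}\|_n\geq C_0^{-1}$. Now apply (\ref{N}) and Lemma \ref{hed}.
\end{proof}

\noindent
We next transfer spinors from $\R^n$ to $M$. Let $x_k\to x_0$ and $R_k\to0$, and let $\beta$ be a cut-off at $x_0$ as in Theorem \ref{bubble}. Use normal coordinates at $x_k$, and trivialize the spinor bundle by radial parallel transport. On the support of $\beta$, uniformly for large $k$, the distance $d(x,y)$ is comparable to $|x-y|$ and
\begin{equation}\label{coord}
\begin{aligned}
dv&=(1+O(|x|^2))\,dx,&\qquad d(x,y)&=\big(1+O(|x|^2+|y|^2)\big)|x-y|,\\
\nabla&=\partial+O(|x|),& D&=D_e+O(|x|^2)\partial+O(|x|).
\end{aligned}
\end{equation}
(The Bourguignon--Gauduchon trivialization satisfies the same estimates and may be used instead.) Define
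$$T_k\Psi(x)=\beta(x)R_k^{-\frac{n-1}2}\Psi(x/R_k).$$
The norms $\|\Psi\|_p$ and $\|\partial\Psi\|_q$ are invariant under this scaling, and $L^p\subset L^q$ on the support of $\beta$. So the maps $T_k:\D\to W^{1,q}$ and $R_k^{-1}T_k:L^q(\R^n)\to L^q$ are bounded uniformly in $k$.

\begin{lemma}\label{graft}
Let $\Psi\in\D$ and $H\in L^q(\R^n)$. Then:
\begin{itemize}
\item[i)] $T_k\Psi\to0$ in $L^2$, and $(R_k^{-1}T_kH,T_k\Psi)\to\int_{\R^n}\langle H,\Psi\rangle\,dx$.
\item[ii)] $E(T_k\Psi)=R_k^{-1}T_kE_e(\Psi)+o(1)$ in $L^q$, and $N(T_k\Psi)\to N_e(\Psi)$.
\item[iii)] $I(T_k\Psi,b_k)\to0$ for every bounded sequence $(b_k)\subset L^p$ such that
\begin{equation}\label{away}
R_k^{-1}\int_{B_{AR_k}(x_k)}|b_k|^2\,dv\to0\quad\text{for every }A>0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
All these expressions are continuous in $\Psi$ and $H$, uniformly in $k$. For iii), this holds because $I(\cdot,b)^{1/2}$ is a seminorm bounded by $C\|b\|_p\|\cdot\|_p$. Since $C_c^\infty$ is dense in $\D$ and in $L^q$, we may assume that $\Psi$ and $H$ are smooth and supported in $\{|x|<L\}$.

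Then $T_k\Psi$ is supported in $B_{LR_k}(x_k)$, where $\beta=1$ for large $k$, and i) is a change of variables. By (\ref{coord}), $\|DT_k\Psi-R_k^{-1}T_kD_e\Psi\|_q=O(R_k^2)$. For $x,y\in B_{LR_k}(x_k)$ we have, uniformly,
$$G(x,y)\,dv(y)=(1+o(1))\,c_n|x-y|^{-2}dy.$$
Hence $F(T_k\Psi)=(1+o(1))R_k^{-1}T_kF_e(\Psi)$, and ii) follows.

For iii), note that $U_{T_k\Psi}\leq CR_k^{-1}$ everywhere, and $U_{T_k\Psi}\leq CR_k\,d(\cdot,x_k)^{-2}$ outside $B_{2LR_k}(x_k)$. For $A\geq2L$, the last function has $L^n$ norm at most $C/A$ outside $B_{AR_k}(x_k)$. Thus
$$I(T_k\Psi,b_k)\leq CR_k^{-1}\int_{B_{AR_k}(x_k)}|b_k|^2\,dv+\frac CA\|b_k\|_p^2 .$$
Let $k\to\infty$ and then $A\to\infty$.
\end{proof}

\begin{proposition}\label{step}
Let $(r_k)$ be regular and tend to $0$ in $L^2$ but not in $W^{1,q}$. Along a subsequence, there are $x_k\to x_0$, $R_k\to0$ and a solution $\Psi\in\D$ of (\ref{eqe}) such that $b_k=r_k-T_k\Psi$ is regular and tends to $0$ in $L^2$, and
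$$N(r_k)=N_e(\Psi)+N(b_k)+o(1),\qquad N_e(\Psi)\geq\gamma .$$
\end{proposition}

\begin{proof}
By Lemma \ref{gap}, along a subsequence there are $\eta>0$, points $x_k\to x_0$ and radii $R_k$ with
$$R_k^{-1}\int_{B_{R_k}(x_k)}|r_k|^2\,dv\geq\eta .$$
In particular $R_k\leq\eta^{-1}\|r_k\|_2^2\to0$. The spinors $\Psi_k(x)=R_k^{\frac{n-1}2}r_k(R_kx)$ are defined on balls exhausting $\R^n$, on which $\|\Psi_k\|_p+\|\partial\Psi_k\|_q\leq C$. By Rellich's theorem, a subsequence converges in $L^2_{loc}$ to some $\Psi\in\D$, and $\int_{|x|<1}|\Psi|^2\geq\eta$.

This convergence says precisely that $b_k=r_k-T_k\Psi$ satisfies (\ref{away}). Hence $I(T_k\Phi,b_k)\to0$ for every $\Phi\in\D$. Taking $\Phi=\Psi$ and using Lemmas \ref{split} and \ref{graft}, we obtain the splitting of $N$, together with
\begin{equation}\label{res}
R_k^{-1}T_kE_e(\Psi)+E(b_k)=E(r_k)+o(1)=o(1)\quad\text{in }L^q .
\end{equation}
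Now let $\Phi$ be smooth and supported in $\{|x|<L\}$. Since $\|(D-\lambda)T_k\Phi\|_2\leq CR_k^{-1/2}$, Lemma \ref{split} gives
$$|(E(b_k),T_k\Phi)|\leq CR_k^{-\frac12}\|b_k\|_{L^2(B_{LR_k}(x_k))}+C\,I(b_k,T_k\Phi)^{\frac12}\to0 .$$
Pairing (\ref{res}) with $T_k\Phi$ therefore yields $\int\langle E_e(\Psi),\Phi\rangle=0$. So $\Psi$ solves (\ref{eqe}).

By (\ref{res}) and Lemma \ref{graft}, both $(b_k)$ and $(T_k\Psi)$ are now regular and tend to $0$ in $L^2$. Since $\Psi\neq0$, Lemma \ref{graft} i) shows that $\liminf\|T_k\Psi\|_{1,q}>0$. Lemma \ref{gap}, applied to $(T_k\Psi)$, gives $N_e(\Psi)\geq\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bubble}]
Since $J$ is Lipschitz on bounded subsets of $H^{\frac12}$, Lemma \ref{bdd} allows us to assume that $(\psi_k)$ is regular. Then $N(\psi_k)\to4c$ by (\ref{N}). Along a subsequence, $\psi_k\to\psi_\infty$ weakly in $W^{1,q}$ and strongly in $L^2$.

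Put $r_k=\psi_k-\psi_\infty$. The functions $|r_k|^2$ are bounded in $L^{\frac n{n-1}}$ and tend to $0$ in $L^1$, so they tend weakly to $0$ in $L^{\frac n{n-1}}$. As $U_a\in L^n$, we get $I(a,r_k)\to0$ for every $a\in L^p$. Lemma \ref{split} then gives
$$N(\psi_k)=N(\psi_\infty)+N(r_k)+o(1),\qquad E(\psi_\infty)+E(r_k)\to0\ \text{ in }L^q,$$
and also $(E(r_k),a)\to0$ for smooth $a$. Thus $E(\psi_\infty)=0$ and $(r_k)$ is regular. By Lemma \ref{reg}, $\psi_\infty$ is smooth.

Apply Proposition \ref{step} repeatedly, as long as the remainder does not tend to $0$ in $W^{1,q}$. After $m$ steps the remainder $r_k^m=\psi_k-\psi_\infty-\sum_{j\leq m}\phi_k^j$ satisfies
$$4c=N(\psi_\infty)+\sum_{j=1}^mN_e(\Psi^j)+N(r_k^m)+o(1)\geq m\gamma+o(1).$$
So the process stops, and then $r_k^m\to0$ in $W^{1,q}\subset H^{\frac12}$. This is i). The same identity gives ii), because $N=4J$ and $N_e=4J_e$ on solutions.
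\end{proof}

\section{Least energy solutions on the sphere}

Let $h=w^2g$, and identify the two spinor bundles by the canonical isometry. Then
\begin{equation}\label{conf}
D_h\big(w^{-\frac{n-1}2}\psi\big)=w^{-\frac{n+1}2}D\psi,\qquad P_h(w^{-1}u)=w^{1-n}Pu .
\end{equation}
So $\psi\mapsto w^{-\frac{n-1}2}\psi$ preserves $N$, the $L^p$ norm, and equation (\ref{eq}) with $\lambda=0$.

On the round sphere, of volume $\omega_n$, we have $G>0$, and we use three classical results. First, $\lambda^+=\frac n2\omega_n^{1/n}$ \cite{Hi}. Second, the eigenspinors with eigenvalue $\frac n2$ are the $-\frac12$-Killing spinors, which have constant length \cite{Fr}. Third, equality holds in $\|u\|_P^2\geq Y_s\|u\|_n^2$ exactly for the multiples of $(\det df)^{1/n}$, where $f$ is an orientation-preserving conformal diffeomorphism \cite{Li,Be}.

\begin{proof}[Proof of Theorem \ref{sphere}]
The function $V=V_\psi$ is smooth and positive. By (\ref{conf}), the Dirac operator of $V^2g_0$ has the eigenvalue $1$, so $\|V\|_n\geq\lambda^+$. Hence
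$$4J_0(\psi)=\|V\|_P^2\geq Y_s\|V\|_n^2\geq4\Y .$$
Equality forces $V=\frac n2(\det df)^{1/n}$ for some $f$. By (\ref{conf}) again, $(\det df)^{-\frac{n-1}{2n}}\psi$ is an eigenspinor for the metric $f^*g_0$ with eigenvalue $\frac n2$. It is therefore the pull-back of a $-\frac12$-Killing spinor.
\end{proof}

\noindent
Stereographic projection turns a solution $\Psi\in\D$ of (\ref{eqe}) into a spinor in $L^p(S^n)$ which solves the equation away from a pole. Cut-offs vanishing near the pole at scale $r$ have gradients of $L^q$ norm $O(r^{\frac nq-1})\to0$, so the equation holds weakly on all of $S^n$. By Lemma \ref{reg} and Theorem \ref{sphere}, every bubble in Theorem \ref{bubble} is smooth and satisfies
\begin{equation}\label{low}
J_e(\Psi^j)\geq\Y .
\end{equation}
Conversely, a $-\frac12$-Killing spinor has constant $V_\psi$. Scaled so that $V_\psi=\frac n2$, it is a solution of energy $\Y$. Its Euclidean image is
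\begin{equation}\label{std}
\Psi(x)=(1+|x|^2)^{-\frac n2}(1-x)\cdot\psi_0,
\end{equation}
with $\psi_0$ constant. It solves (\ref{eqe}) with potential $n(1+|x|^2)^{-1}$, and $N_e(\Psi)=4\Y$.

\section{The Brezis--Nirenberg problem}

In this section $G>0$, $\lambda\notin\mathrm{Spec}(D)$ and $S=S_\lambda$. For a smooth function $u>0$ and a smooth spinor $\psi\neq0$, set
$$\mathcal R(u,\psi)=\frac{(S(u\psi),u\psi)}{\|u\|_P\,(u\psi,\psi)},\qquad\sigma=\sup\mathcal R,\qquad\delta_\lambda=\frac1{4\sigma^2}.$$
The supremum is finite by (A) and (B), since $\|u\psi\|_q^2\leq\|u\|_n(u\psi,\psi)$. Let $\lambda_*$ be the first eigenvalue above $\lambda$. Testing with $u=1$ and an eigenspinor for $\lambda_*$ shows that $\sigma>0$ and
\begin{equation}\label{small}
0<4\delta_\lambda\leq(\lambda_*-\lambda)^2\|1\|_P^2 .
\end{equation}

\begin{proposition}\label{exist}
Every non-zero solution of (\ref{eq}) has energy at least $\delta_\lambda$. If $\delta_\lambda<\Y$, there is a solution of energy $\delta_\lambda$.
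\end{proposition}

\begin{proof}
A non-zero solution satisfies $S(V_\psi\psi)=\psi$. So $\sigma\geq\mathcal R(V_\psi,\psi)=(4J(\psi))^{-1/2}$, which is the first claim.

For fixed $u$, the operator $\psi\mapsto S(u\psi)$ is compact and self-adjoint on $L^2(u\,dv)$. Taking its top eigenspinor, which is smooth, we can choose a maximizing sequence with
$$\|u_k\|_P=1,\qquad(u_k\psi_k,\psi_k)=1,\qquad S(u_k\psi_k)=\sigma_k\psi_k,\qquad\sigma_k\to\sigma .$$
Then $u_k\psi_k$ is bounded in $L^q$, so $\psi_k$ is bounded in $W^{1,q}$. Write $V_k=V_{\psi_k}>0$ and $N_k=N(\psi_k)$, and note that $\int u_kPV_k=(u_k\psi_k,\psi_k)=1$. For $0<t<1$, the inequality $\mathcal R(u_k+tV_k,\psi_k)\leq\sigma$ gives
$$\sigma_k(1+2tN_k)\leq\sigma(1+t)(1+tN_k)+Ct^2,$$
with $C$ independent of $k$ and $t$. Letting $k\to\infty$ and then $t\to0$, we find $\limsup N_k\leq1$. Hence $\|V_k-u_k\|_P^2=N_k-1\to0$, and
$$(D-\lambda)\psi_k=\sigma_k^{-1}u_k\psi_k=\sigma^{-1}F(\psi_k)+o(1)\quad\text{in }L^q .$$
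Thus $(\sigma^{-1/2}\psi_k)$ is a (PS) sequence at level $\delta_\lambda$. Apply Theorem \ref{bubble}. Since $J(\psi_\infty)\geq0$ and $\delta_\lambda<\Y$, (\ref{low}) excludes bubbles. So $J(\psi_\infty)=\delta_\lambda$.
\end{proof}

\subsection{Test spinor}

Here we need the sharper expansion
\begin{equation}\label{green}
G=c_nd^{-2}+O(1+|\log d|).
\end{equation}
A remainder of size $d^{-1}$, as recorded in \cite{MMM}, could affect the energy at the same order as $\lambda$ does.

The expansion follows from the fact that $P-(1-\Delta)^s$ has order $2s-2$. For even $n$, this is the familiar form of the GJMS operators. For odd $n$, it is contained in two results of Joshi and S\'a Barreto \cite[Theorems 1.2 and 1.3 of the arXiv version]{JS} on metrics $\rho^{-2}(d\rho^2+g_\rho)$. Changing $g_\rho$ by $O(\rho^2)$ changes the scattering operator by an operator two orders lower. If $g_\rho\equiv g$ near the boundary, the normalized scattering operator is $(-\Delta)^s$ modulo smoothing. These results apply because Poincar\'e--Einstein metrics have $g_\rho=g+O(\rho^2)$. Consequently $P^{-1}-(1-\Delta)^{-s}$ has order $-n$, and its kernel is $O(1+|\log d|)$. The kernel of $(1-\Delta)^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-t}e^{t\Delta}dt$ satisfies (\ref{green}) by the heat kernel expansion, and hence so does $G$.

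\begin{lemma}\label{test}
If $\lambda\geq0$, then $\delta_\lambda\leq\Y$. The inequality is strict if $\lambda>0$.
\end{lemma}

\begin{proof}
Take $\Psi$ as in (\ref{std}), and work in the coordinates (\ref{coord}) at a fixed point. Put
$$\Psi_\eps(x)=\eps^{-\frac{n-1}2}\Psi(x/\eps),\qquad V_\eps=c_n|x|^{-2}*|\Psi_\eps|^2,\qquad\varphi=\beta\Psi_\eps .$$
Since $n\geq3$, we have $\Psi\in L^2$, and $\|\varphi\|_2^2=\eps\|\Psi\|_2^2+o(\eps)$. Also
$$|\Psi_\eps|+|x||\partial\Psi_\eps|\leq Cw,\qquad w:=\eps^{\frac34}|x|^{-\frac{2n+1}4}.$$
On the support of $\beta$ we have $\|w\|_q^2+\int|x|w^2=O(\eps^{3/2})$.

By (\ref{coord}) and (\ref{green}), for $x\in\mathrm{supp}\,\beta$,
$$|V_\varphi(x)-V_\eps(x)|\leq C\int_{\R^n}\Big(\frac{|y|^2}{|x-y|^2}+\frac1{|x-y|^{1/2}}\Big)|\Psi_\eps(y)|^2\,dy\leq C(\eps+\eps^{\frac12}).$$
For the last step, substitute $y=\eps z$ and use $|\Psi(z)|^2\leq C(1+|z|)^{2-2n}$. Next, (\ref{coord}) gives $D\varphi=V_\eps\varphi+O(|x|w)$. Therefore $\chi:=F(\varphi)-(D-\lambda)\varphi$ satisfies
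$$\chi=\lambda\varphi+O\big(\eps^{\frac12}|\varphi|+|x|w\big),\qquad\|\chi\|_q^2=O(\eps^{\frac32}),\qquad(\chi,\varphi)=\lambda\|\varphi\|_2^2+O(\eps^{\frac32}).$$
Moreover, $\int|x|^2V_\eps|\Psi_\eps|^2\,dx=O(\eps^2)$, so
$$N(\varphi)=\int_MV_\eps|\varphi|^2\,dv+O(\eps^{\frac32})=4\Y+O(\eps^{\frac32}).$$
From $SF(\varphi)=\varphi+S\chi$ and the symmetry of $S$, we conclude that
$$\sigma\geq\mathcal R(V_\varphi,\varphi)=\frac{N(\varphi)+(\chi,\varphi)+(\chi,S\chi)}{N(\varphi)^{3/2}}=\frac{4\Y+\lambda\eps\|\Psi\|_2^2+o(\eps)}{(4\Y)^{3/2}} .$$
Both claims follow by taking $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BN} and Corollary \ref{aubin}]
For $\lambda>0$, Lemma \ref{test} and Proposition \ref{exist} give a ground state $\psi_\lambda$ with $N(\psi_\lambda)=4\delta_\lambda$. By (\ref{small}) and (\ref{apriori}), $\|\psi_\lambda\|=O\big((\lambda_*-\lambda)^{1/2}\big)$ as $\lambda\uparrow\lambda_*$.

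For the corollary, put $\Y(M,[g])=\delta_0$. By (\ref{conf}), when $\lambda=0$ the quotient $\mathcal R$ is unchanged under $(g,u,\psi)\mapsto(w^2g,w^{-1}u,w^{-\frac{n-1}2}\psi)$. So $\delta_0$ is a conformal invariant. The remaining assertions are (\ref{small}), Lemma \ref{test} and Proposition \ref{exist}.
\end{proof}

\end{document}
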